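\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\an}{\mathfrak{a}\oplus\mathfrak{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linearization and Cauchy's theorem]{Linearization of products of
Poisson actions\\ by Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alekseev, Meinrenken and Woodward
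that linearization of Poisson actions of a compact Lie group commutes
with products. The symplectomorphism is given by a formula, in terms of
the connection matrices of a linear differential equation on the upper
half-plane. The identity for the moment maps is read off along the real
axis, and the identity for the symplectic forms is Cauchy's theorem.
We also recover the statements on conjugation and involutions, and the
Thompson conjecture for complex and real matrices.
\end{abstract}

\maketitle

\section{Introduction}
A compact connected Lie group $K$ has a Poisson-Lie structure, due to Lu
and Weinstein \cite{LW}, whose dual group is the Iwasawa factor $K^*=AN$
of $K^\C$. Moment maps for Poisson actions of $K$ take values in $K^*$
\cite{Lu}. Alekseev \cite{Al} showed that an action with such a moment
map becomes Hamiltonian in the ordinary sense when a certain exact form
is subtracted from the symplectic form. The resulting space is called
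the \emph{linearization}. On a product of spaces, ordinary moment maps
are added and $K^*$-valued moment maps are multiplied. The main theorem
of Alekseev, Meinrenken and Woodward \cite[Section 3.2]{AMW} says that
linearization takes one product to the other, up to an equivariant
symplectomorphism. Applied to orbits it gives the Thompson conjecture,
first proved by Klyachko \cite{Kl}; see also \cite{KLM}.

The proof in \cite{AMW} rescales the inner product on the Lie algebra.
This produces a family of Hamiltonian spaces in which the form, the
moment map and the action all vary. The family is extended to the limit
of the rescaling, and is then trivialized by a Moser lemma adapted to
varying actions. The later treatments known to us, \cite[Appendix]{EL}
and \cite{AMe}, use the Poisson version of Moser's method.

In this paper we write the symplectomorphism down (Theorem
\ref{th:products}). Take the values of the linearized moment maps as the
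residues of a Fuchsian system with real poles, and move each factor by
the unitary part of the corresponding connection matrix. The proof
follows the boundary of the upper half-plane, indented at the poles and
at infinity. The real segments give the identity for the moment maps.
Each semicircle contributes the difference between a symplectic form and
its linearization, and by Cauchy's theorem these contributions cancel.
There is no Moser lemma, no averaging and no family of symplectic forms,
and the spaces need not be compact. We use only the Iwasawa
decomposition, Gronwall's inequality, Cauchy's theorem and covering
spaces. Alekseev's theorem, which the statement presupposes, is reproved
in a brief appendix. A flow appears only in the supplement on
involutions. The volume formula of \cite{AMW} is a separate result and
is not discussed here.

The use of a Fuchsian system is not new. The closest earlier work is by
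Alekseev and Malkin \cite{AMa}, who followed a suggestion of Hitchin
\cite{Hi}. They used the same system to identify the symplectic quotients
of triple products of regular coadjoint and dressing orbits, by way of
the Goldman and Fock-Rosly brackets on a moduli space of flat
connections. For two poles the connection matrices are expressed through
Drinfeld's associator \cite{Dr}, which relates sums and products at the
level of formal series \cite{AET,AN}. Boalch \cite{Bo} linearized the
Poisson structure of $K^*$ using an irregular system. Contour integrals
for symplectic forms on monodromy data appear in \cite{Kr,BK}, and
identity \eqref{eq:pw} below is a form of the Polyakov-Wiegmann formula
\cite{PW}. Our contribution is to express the linearization as an
integral along a path (Lemma \ref{lem:path}). This lets Cauchy's theorem
be applied directly to arbitrary Hamiltonian spaces, before reduction and
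without moduli spaces.

\section{Moment maps for Poisson actions}
This Section fixes notation. The sign conventions are those of \cite{AMW}.

\subsection{The Iwasawa decomposition}
Let $K$ be a compact connected Lie group, and $B$ an invariant inner
product on its Lie algebra $\fk$. We realize $G=K^\C$ as a closed matrix
group in which $K$ is unitary. Its Lie algebra $\g$ carries the invariant
real bilinear form
$$\la\cdot,\cdot\ra=2\im B^\C.$$
Choose an Iwasawa decomposition $G=K^*K$ with $K^*=AN$, and write
$$g=\bl(g)\,\bk(g),\qquad \bl(g)\in K^*,\quad \bk(g)\in K.$$
The subspaces $\fk$, $\an$ and $\fp=i\fk$ are isotropic. We use the form
to identify $\fk^*$ with $\fp$. The dressing actions are $l^k=\bl(kl)$
and $k^l=\bk(kl)$, so that
\begin{equation}\label{eq:dress}
\bk(kgk^{-1})=k^{\bl(g)}\,\bk(g)\,k^{-1},\qquad k\in K,\ g\in G.
\end{equation}
Pairings and brackets of $\g$-valued forms include the wedge product.
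The formula $e^{-y}de^y=\int_0^1\Ad(e^{-sy})\,dy\,ds$ shows that
\begin{equation}\label{eq:exp}
\la x,e^{-y}de^y\ra=\la x,dy\ra\qquad\text{if }[x,y]=0.
\end{equation}

\subsection{Hamiltonian spaces}
For a $K$-manifold $M$ and $\xi\in\fk$, put
$\xi_M(m)=\frac{d}{ds}\big|_{s=0}\exp(-s\xi).m$. A Hamiltonian $K$-space
$(M,\om,\Phi)$ has a symplectic form $\om$ and an equivariant map
$\Phi:M\to\fp$ with $\iota(\xi_M)\om=\la d\Phi,\xi\ra$. Then $\om$ is
invariant, and its pull-back under the action map $K\times M\to M$ is
\begin{equation}\label{eq:action}
\om+d\la\Phi,k^{-1}dk\ra.
\end{equation}
Indeed, by invariance it suffices to check this at $k=e$. On tangent
vectors $(\xi,v)$ and $(\eta,w)$, both forms take the value
$$\om(v,w)+\la d\Phi(v),\eta\ra-\la d\Phi(w),\xi\ra-\la\Phi,[\xi,\eta]\ra.$$

A Hamiltonian $K$-space with $K^*$-valued moment map $(M,\Om,\Psi)$ has a
symplectic form $\Om$ and an equivariant map $\Psi:M\to K^*$ with
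$\iota(\xi_M)\Om=\la d\Psi\,\Psi^{-1},\xi\ra$. The \emph{product} of $n$
such spaces is $(\prod M_j,\sum\Om_j,\Psi_1\cdots\Psi_n)$, with the twisted
diagonal action \cite{FR}
\begin{equation}\label{eq:twisted}
\begin{gathered}
k.(m_1,\dots,m_n)=(k^{l_1}.m_1,\dots,k^{l_n}.m_n),\\
l_1=e,\qquad l_j=\Psi_1(m_1)\cdots\Psi_{j-1}(m_{j-1}).
\end{gathered}
\end{equation}
The \emph{conjugate} of $(M,\Om,\Psi)$ is $(M,-\Om,\Psi^{-1})$, with the
action $(k,m)\mapsto k^{\Psi(m)^{-1}}.m$.

\section{Linearization}
In this Section we express the linearization through an integral along
paths in $G$, and evaluate that integral on a solution of a Fuchsian
system.

\subsection{The linearization of a Hamiltonian space}
Let $\dagger$ act by $-1$ on $\fk$ and by $+1$ on $\fp$. The map
$$E:\fp\to K^*,\qquad E(X)=\bl(e^X)$$
is an equivariant diffeomorphism. It is the map used in \cite{AMW}, since
$E(X)E(X)^\dagger=e^{2X}$ and $\mu\in\fk^*$ corresponds to
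$X=\frac i2B^\sharp(\mu)$. As in that paper, let
$$\beta=\frac1{2i}\,\mathcal H\Big(B^\C\big(E^{-1}dE,(E^{-1}dE)^\dagger\big)\Big)
\in\Om^1(\fp),$$
where $\mathcal H$ is the de Rham homotopy operator for $(t,X)\mapsto tX$.

\begin{proposition}[Alekseev \cite{Al}]\label{prop:lin}
Let $M$ be a $K$-manifold, and suppose that $\Psi=E\circ\Phi$ and
$\Om=\om+d\Phi^*\beta$. Then $(M,\om,\Phi)$ is a Hamiltonian $K$-space
exactly when $(M,\Om,\Psi)$ is one with $K^*$-valued moment map.
\end{proposition}

The space $(M,\om,\Phi)$ is the \emph{linearization} of $(M,\Om,\Psi)$.
A proof of the Proposition is included in Appendix \ref{app}.

\subsection{An integral along paths}
Let $\gamma(t)$ be a piecewise smooth path in $G$, depending smoothly on
a point of a manifold $S$. A dot denotes the $t$-derivative, and $d$ the
differential along $S$. Define
$$I(\gamma)=\int\la\gamma^{-1}\dot\gamma,\,k^{-1}dk\ra\,dt\ \in\Om^1(S),
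\qquad k=\bk(\gamma).$$
This is a line integral: it adds under concatenation and changes sign
under reversal. It vanishes if $\gamma^{-1}\dot\gamma\in\fk$. Paths of the
form $ce^{tX}$ will always have $0\le t\le1$.

\begin{lemma}\label{lem:path}
{\rm(a)} On $S=\fp$ one has $\beta=I(e^{tX})$.

{\rm(b)} Let $(M,\om,\Phi)$ be the linearization of $(M,\Om,\Psi)$. Given
smooth maps $p:S\to M$ and $c:S\to G$, put $X=\Phi\circ p$ and
$q=\bk(c).p:S\to M$. Then
$$\bl(ce^X)=\bl(c)\,(\Psi\circ q),\qquad q^*\Om=p^*\om+dI(ce^{tX}).$$
\end{lemma}

\begin{proof}
(a) Write $e^{tX}=lk$ with $l=E(tX)$. Then
\begin{align*}
a&:=l^{-1}\dot l=\Ad_kX-\dot kk^{-1},\\
\lambda&:=l^{-1}dl=\Ad_k(e^{-tX}de^{tX}-k^{-1}dk).
\end{align*}
By definition, $\beta$ is the integral over $[0,1]$ of
$$\tfrac1{2i}\big(B^\C(a,\lambda^\dagger)-B^\C(\lambda,a^\dagger)\big)
=-\tfrac12\la a^\dagger,\lambda\ra=-\la\Ad_kX,\lambda\ra,$$
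where we used $\la a,\lambda\ra=0$ and $a+a^\dagger=2\Ad_kX$. By
\eqref{eq:exp} and the isotropy of $\fp$, this equals $\la X,k^{-1}dk\ra$.

(b) Let $h=\bk(c)$ and $Y=\Ad_hX=\Phi\circ q$. Then
$ce^{tX}=\bl(c)\,e^{tY}h$. Setting $t=1$ gives the first formula. Also
$\bk(ce^{tX})=\bk(e^{tY})\,h$, so by (a)
$$I(ce^{tX})=Y^*\beta+\la X,h^{-1}dh\ra.$$
The differential of the first term is $q^*\Om-q^*\om$. By
\eqref{eq:action}, that of the second is $q^*\om-p^*\om$.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $D\subset\C$ be a compact domain with piecewise smooth boundary. Let
$g(z)\in G$ be holomorphic near $D$ and depend smoothly on a point of $S$.
Then the $1$-form $I(g|_{\partial D})$ is closed.
\end{lemma}

\begin{proof}
Parametrize $\partial D$ by $t$, write $g=lk$, and put
$$a=l^{-1}\dot l,\quad \lambda=l^{-1}dl,\quad \rho=dk\,k^{-1},\quad
\theta=dg\,g^{-1}=\Ad_l(\lambda+\rho).$$
The integrand of $I$ is $\la a,\rho\ra$, because $\fk$ is isotropic. We
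have $da=\dot\lambda+[a,\lambda]$ and $d\rho=\frac12[\rho,\rho]$.
Dropping the pairings within $\fk$ and within $\an$, we find
\begin{equation}\label{eq:pw}
\begin{split}
\la\theta,\dot\theta\ra
&=\la\lambda+\rho,\ \dot\lambda+\dot\rho+[a,\lambda+\rho]\ra\\
&=\la\lambda,\dot\rho\ra-\la\dot\lambda,\rho\ra
  -2\la[a,\lambda],\rho\ra-\la a,[\rho,\rho]\ra\\
&=\partial_t\la\lambda,\rho\ra-2\,d\la a,\rho\ra.
\end{split}
\end{equation}
Integrating around the boundary gives
$$dI(g|_{\partial D})=-\im\oint_{\partial D}B^\C(\theta,\partial_z\theta)\,dz.$$
On any pair of tangent vectors to $S$ the integrand is holomorphic in $z$,
so the integral is zero by Cauchy's theorem.
\end{proof}

\subsection{Linearization commutes with products}
Fix real numbers $z_1>\dots>z_n$. For $(X_1,\dots,X_n)\in\fp^n$ put
$X_\infty=X_1+\dots+X_n$, and consider the equation
\begin{equation}\label{eq:ode}
g^{-1}\frac{dg}{dz}=\sum_{j=1}^n\frac{\xi_j}{z-z_j},\qquad
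\xi_j=\frac{X_j}{\pi i}\in\fk,
\end{equation}
on the closed upper half-plane with the points $z_j$ removed. Let $g$ be a
$G$-valued solution depending smoothly on the point of $S=\fp^n$, for
instance the one with $g(i)=e$. For small $\eps>0$ we restrict $g$ to
$n+1$ semicircles:
$$\gamma_j(t)=g(z_j+r_je^{i\pi t}),\qquad 0\le t\le1,\quad j=1,\dots,n,\infty.$$
Here $r_j=\eps$ for $j\le n$, while $r_\infty=1/\eps$, $z_\infty=0$ and
$\xi_\infty=X_\infty/\pi i$.

\begin{lemma}\label{lem:ends}
For $j=1,\dots,n,\infty$ there is a smooth map $c_j:\fp^n\to G$ such that,
as $\eps\to0$,
\begin{gather}
\gamma_j(t)\,r_j^{-\xi_j}\longrightarrow c_je^{tX_j},\label{eq:lim1}\\
I(\gamma_j)-(\log r_j)\la X_j,d\xi_j\ra\longrightarrow I(c_je^{tX_j}).
\label{eq:lim2}
\end{gather}
Both limits are locally uniform on $\fp^n$. The first is uniform in $t$
and holds with all derivatives along $\fp^n$.
\end{lemma}

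\begin{proof}
Put $w=z-z_j=re^{i\pi t}$, and write the right side of \eqref{eq:ode} as
$\xi_j/w+R(w)$. The remainder $R$ is linear on $\fp^n$. It is $O(1)$ as
$r\to0$ if $j\le n$, and $O(r^{-2})$ as $r\to\infty$ if $j=\infty$. The
function $f=g\,w^{-\xi_j}$ satisfies
$$\frac{df}{dw}=f\,\Ad(w^{\xi_j})R,\qquad w^{\xi_j}=e^{tX_j}r^{\xi_j}.$$
Since $r^{\xi_j}$ is unitary, the derivatives of $w^{\pm\xi_j}$ of order
$\nu\ge0$ along $\fp^n$ are $O(|\log r|^\nu)$. So those of
$\Ad(w^{\xi_j})R$ are $O(|\log r|^\nu)$, respectively
$O(r^{-2}|\log r|^\nu)$, which is integrable in $r$. By Gronwall's
inequality, $f^{\pm1}$ and their derivatives along $\fp^n$ are bounded.
The equation then shows that they converge along rays, and that their
oscillation on semicircles tends to zero. Taking $c_j=\lim f$ gives
\eqref{eq:lim1}.

Now let $r=r_j$ and $\kappa=\bk(\gamma_jr^{-\xi_j})$, so that
$k=\bk(\gamma_j)=\kappa\,r^{\xi_j}$. We have $k^{-1}dk=O(|\log\eps|)$ and
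$\gamma_j^{-1}\dot\gamma_j=X_j+i\pi wR=X_j+O(\eps)$. Since $X_j$ commutes
with $\xi_j$, formula \eqref{eq:exp} gives
$$\la\gamma_j^{-1}\dot\gamma_j,k^{-1}dk\ra
=\la X_j,\kappa^{-1}d\kappa\ra+(\log r)\la X_j,d\xi_j\ra+O(\eps|\log\eps|).$$
By \eqref{eq:lim1}, $\kappa$ tends to $\bk(c_je^{tX_j})$ with its
derivatives, and \eqref{eq:lim2} follows.
\end{proof}

Any two solutions of \eqref{eq:ode} differ by a left factor independent of
$z$. We normalize $g$ by $c_\infty=e$, and call $c_1,\dots,c_n$ the
\emph{connection matrices}. By uniqueness of the normalized solution, they
equal $e$ at the origin of $\fp^n$, and conjugating all the $X_j$ by
$k\in K$ conjugates all the $c_j$ by $k$.

\begin{theorem}[Linearization commutes with products]\label{th:products}
For $j=1,\dots,n$ let $(M_j,\Om_j,\Psi_j)$ be a Hamiltonian $K$-space with
$K^*$-valued moment map, and $(M_j,\om_j,\Phi_j)$ its linearization. On
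$M=M_1\times\dots\times M_n$ put
$$\Om=\sum\Om_j,\quad\Psi=\Psi_1\cdots\Psi_n,\quad
\om=\sum\om_j,\quad\Phi=\sum\Phi_j.$$
Regard the connection matrices as functions on $M$ through
$X_j=\Phi_j(m_j)$. Then
$$\phi(m_1,\dots,m_n)=\big(\bk(c_1).m_1,\dots,\bk(c_n).m_n\big)$$
is a diffeomorphism of $M$. It carries the diagonal action to the twisted
action \eqref{eq:twisted}, and
$$\phi^*\Psi=E\circ\Phi,\qquad\phi^*\Om=\om+d\Phi^*\beta.$$
Thus $\phi$ is an isomorphism from $(M,\om,\Phi)$ to the linearization of
$(M,\Om,\Psi)$.
\end{theorem}

The theorem of \cite{AMW} is the existence of such a $\phi$ for two
compact factors.

\begin{proof}
Let $\phi_j:M\to M_j$ be the components of $\phi$. Lemma
\ref{lem:path}(b) applies with $c=c_j$, with $p$ the projection to $M_j$,
and with $q=\phi_j$.

\emph{Moment maps.} On the real axis the right side of \eqref{eq:ode} lies
in $\fk$. Hence $\bl(g)$ is constant on each of the $n+1$ intervals cut
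out by the poles. Take $t=0$ and $t=1$ in \eqref{eq:lim1}. The constant is
$\bl(c_j)$ just to the right of $z_j$, and
$\bl(c_je^{X_j})=\bl(c_j)(\Psi_j\circ\phi_j)$ just to the left. The case
$j=\infty$ shows that it is $e$ on the rightmost interval and $E\circ\Phi$
on the leftmost. Crossing the poles from right to left, we obtain
\begin{equation}\label{eq:partial}
\bl(c_j)=(\Psi_1\circ\phi_1)\cdots(\Psi_{j-1}\circ\phi_{j-1})
\end{equation}
and finally $E\circ\Phi=\Psi\circ\phi$.

\emph{Symplectic forms.} Apply Lemma \ref{lem:cauchy} to the part of the
upper half-plane between the large semicircle and the small ones. The real
segments contribute nothing to $I$, so $I(\gamma_\infty)-\sum_{j\le n}
I(\gamma_j)$ is closed. The forms
$\la X_j,d\xi_j\ra=-\frac1\pi\,dB^\C(X_j,X_j)$ are exact. A locally uniform
limit of closed $1$-forms is closed, since its integrals over small loops
vanish. Therefore \eqref{eq:lim2} gives
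$$\sum_{j\le n}dI(c_je^{tX_j})=dI(e^{tX_\infty}).$$
By Lemma \ref{lem:path}, the pull-back of this equation to $M$ is
$\phi^*\Om-\om=d\Phi^*\beta$.

\emph{Equivariance.} The diagonal action of $k$ conjugates $c_j$ by $k$.
By \eqref{eq:dress} we get $\phi_j(k.m)=k^{\bl(c_j)}.\phi_j(m)$, and by
\eqref{eq:partial} this is the action \eqref{eq:twisted}.

\emph{Bijectivity.} The map $\phi$ pulls $\Om-d(E^{-1}\circ\Psi)^*\beta$
back to the nondegenerate form $\om$, so it is a local diffeomorphism. It
preserves the orbits of the compact group $K^n$, so it is proper, and
hence a covering map. Evaluating the $c_j$ at $(s\Phi_1,\dots,s\Phi_n)$,
$0\le s\le1$, gives a homotopy from the identity to $\phi$. A covering map
which is a homotopy equivalence has one sheet.
\end{proof}

\subsection{Conjugation and involutions}
For conjugation no differential equation is needed.

\begin{theorem}[Linearization commutes with conjugation]\label{th:conj}
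Let $(M,\om,\Phi)$ be the linearization of $(M,\Om,\Psi)$. Then
$\phi(m)=\bk(e^{-\Phi(m)}).m$ is an isomorphism from $(M,-\om,-\Phi)$ to
the linearization of $(M,-\Om,\Psi^{-1})$.
\end{theorem}

\begin{proof}
Take $p=\mathrm{id}$ and $c=e^{-\Phi}$ in Lemma \ref{lem:path}(b). The
path $ce^{t\Phi}$ is the reverse of $e^{-t\Phi}$, so
$$e=E(-\Phi)\,(\Psi\circ\phi),\qquad \phi^*\Om=\om-d(-\Phi)^*\beta.$$
These are the two required identities. By \eqref{eq:dress},
$\phi(k.m)=k^{E(-\Phi(m))}.\phi(m)$, which is the conjugate action.
Bijectivity follows as in Theorem \ref{th:products}.
\end{proof}

Let $\sigma$ be an anti-holomorphic involutive automorphism of $G$ which
preserves $K$, $K^*$ and $B$. It commutes with $\bl$, $\bk$ and $E$. It
reverses the sign of $\la\cdot,\cdot\ra$, and hence that of $\beta$. An
involution $\sigma_M$ of a Hamiltonian space is \emph{compatible} if
$\sigma_M^*\om=-\om$ and $\Phi\circ\sigma_M=\sigma\circ\Phi$. This is
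equivalent to the same conditions on $\Om$ and $\Psi$. Since $K$ is
connected, it implies $\sigma_M(k.m)=\sigma(k).\sigma_M(m)$.

The map in Theorem \ref{th:conj} commutes with every compatible
involution. The map in Theorem \ref{th:products} has to be symmetrized,
because $\sigma$ changes the sign of the factor $\pi i$ in \eqref{eq:ode}.

\begin{proposition}\label{prop:inv}
In Theorem \ref{th:products}, suppose that each $M_j$ has a compatible
involution, and let $\sigma_M$ be their product. Then there is an
isomorphism from $(M,\om,\Phi)$ to the linearization of $(M,\Om,\Psi)$
which commutes with $\sigma_M$.
\end{proposition}

\begin{proof}
For $0<s\le1$ let $\phi^s$ be the map of Theorem \ref{th:products} for the
spaces with linearizations $(M_j,s\om_j,s\Phi_j)$. With
$\phi^0=\mathrm{id}$ this is a smooth isotopy. Let $\om^s,\Phi^s$ be the
push-forwards of $\om,\Phi$ under $\phi^s$. By the Theorem,
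\begin{align*}
E(s\Phi^s)&=E(s\Phi_1)\cdots E(s\Phi_n),\\
s\om^s&=s\om+\sum d(s\Phi_j)^*\beta-d(s\Phi^s)^*\beta.
\end{align*}
Hence $\Phi^s\circ\sigma_M=\sigma\circ\Phi^s$ and $\sigma_M^*\om^s=-\om^s$.
The vector field $v^s$ generating the isotopy solves
$$(\partial_s+L_{v^s})\,\om^s=0,\qquad(\partial_s+L_{v^s})\,\Phi^s=0.$$
So does $(\sigma_M)_*v^s$, and so does the mean of these two fields. The
mean is tangent to the compact $K^n$-orbits, and is therefore complete.
Its time-one flow $\psi$ commutes with $\sigma_M$ and takes $\om,\Phi$ to
$\om^1,\Phi^1$. Then $\phi^{-1}\circ\psi$ preserves $\om$ and $\Phi$, and
hence the diagonal action. Thus $\psi$ is the desired isomorphism.
\end{proof}

\section{The Thompson conjecture}
In this Section we take the factors to be orbits of the unitary group.
Singular values of a matrix $P$ are the eigenvalues of $(PP^\dagger)^{1/2}$.

\begin{corollary}[\cite{Kl,AMW}]
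Let $\mathbb F$ be $\R$ or $\C$, and let $\lambda_1,\dots,\lambda_n\in\R^r$.
The following are equivalent.
\begin{enumerate}
\item[(a)] There are $r\times r$ matrices $P_j$ over $\mathbb F$ with
singular values $\exp(\lambda_j)$ whose product $P_1\cdots P_n$ is the
identity.
\item[(b)] There are self-adjoint matrices $X_j$ over $\mathbb F$ with
eigenvalues $\lambda_j$ whose sum is zero.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $K=\mathrm U(r)$ and $B(\xi,\eta)=-\operatorname{tr}(\xi\eta)$, with
$K^*$ the upper triangular matrices with positive diagonal. Let
$M_j\subset\fp$ be the orbit with eigenvalues $\lambda_j$, with the
inclusion as moment map. Then $E(M_j)$ consists of the elements of $K^*$
with singular values $\exp(\lambda_j)$. In (a) we may assume
$P_j\in K^*$: replace $P_j$ by $u_{j-1}P_ju_j^{-1}$, where $u_0=e$ and
$u_j=\bk(P_1\cdots P_j)$. This keeps real matrices real.

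For $\mathbb F=\C$, conditions (a) and (b) now say that $\Psi^{-1}(e)$ and
$\Phi^{-1}(0)$ are non-empty, and $\phi$ maps the second set onto the
first. For $\mathbb F=\R$ they say that these sets contain fixed points of
complex conjugation, and we use Proposition \ref{prop:inv}.
\end{proof}

It is known that (b) holds over $\C$ if and only if it holds over $\R$
\cite{Fu,OS}. With this fact, which is also quoted in \cite{AMW}, the real
and complex forms of (a) are equivalent as well.

\appendix
\section{Proof of Proposition \ref{prop:lin}}\label{app}
We first show that
\begin{equation}\label{eq:contr}
\iota(\xi_\fp)\,d\beta=\la dE\,E^{-1},\xi\ra-\la dX,\xi\ra,\qquad\xi\in\fk.
\end{equation}
Write $e^{tX}=lk$, and put $\vartheta=k^{-1}dk$ and $a=l^{-1}\dot l$. Let
$\eta$ be the projection of $\Ad_{l^{-1}}\xi$ to $\fk$ along $\an$. We have
$\iota(\xi_\fp)dX=-[\xi,X]$, and differentiating \eqref{eq:dress} gives
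$\iota(\xi_\fp)\vartheta=\xi-\Ad_{k^{-1}}\eta$. Since
$d\vartheta=-\frac12[\vartheta,\vartheta]$, it follows that
\begin{align*}
\iota(\xi_\fp)\,d\la X,\vartheta\ra+\la dX,\xi\ra
&=\la dX+[\vartheta,X],\Ad_{k^{-1}}\eta\ra
=\la d(\Ad_kX),\eta\ra\\
&=\la da,\eta\ra=\la\Ad_l\,da,\xi\ra
=\partial_t\la dl\,l^{-1},\xi\ra.
\end{align*}
The second line uses $a-\Ad_kX\in\fk$ and the isotropy of $\fk$ and $\an$.
Integrating over $[0,1]$ and using Lemma \ref{lem:path}(a) gives
\eqref{eq:contr}.

The map $\Phi$ is equivariant exactly when $\Psi$ is, and $\om$ is closed
exactly when $\Om$ is. By \eqref{eq:contr} the two moment map conditions
are equivalent. When they hold, a vector in the kernel of either form is
annihilated by $d\Phi$, and so lies in the kernel of the other. Hence one
form is nondegenerate exactly when the other is. \qed

\end{document}
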